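\documentclass[leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\Ecal}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{maindfn}{Definition}

\begin{document}
\title{Entanglements and lightest corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{entanglement, friendly separation, tree of tangles, crossing number, canonical}
\subjclass[2020]{05C83, 05C40, 05C05}

\begin{abstract}
\noindent
Carmesin and Kurkofka proved that the friendly separations of a finite graph are nested, and so obtained a canonical tree of tangles in a single step.
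We give a proof that needs none of their case analysis: if two friendly separations cross, then the two corners next to a lightest corner violate a standard counting inequality.

The same argument proves the infinite and abstract versions of their theorem.
\end{abstract}
\maketitle

\section{Introduction}

In this note we give a short proof of the entanglement theorem of Carmesin and Kurkofka~\cite{CK}.

A \emph{tangle} describes a highly connected region of a graph by saying on which side of each low-order separation the region lies.
Robertson and Seymour~\cite{GMX} showed that in a finite graph one tree-decomposition suffices to tell all the tangles apart, each pair by a separation of the least possible order.
Their theorem has been reproved and strengthened many times; see for instance \cite{Short,CDHS,DHL,EKT}.
The task is always to select separations for the different pairs of tangles so that no two of them cross.

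Carmesin and Kurkofka found that all the selections can be made at once.
They isolated a property of the set of minimum-order separations between two tangles, and called the sets with this property \emph{entanglements}; the definition is recalled in Section~\ref{sec:Entangle}.
From each entanglement they select the following members.

\begin{maindfn}[Friendly]
Let $X$ be the union of all entanglements in a finite graph~$G$.
The \emph{crossing number} $x(s)$ of a separation $s$ of~$G$ is the number of elements of~$X$ that cross~$s$.
A separation is \emph{friendly} if it has minimum crossing number among the members of some entanglement that contains it.
\end{maindfn}

\begin{main}[Carmesin and Kurkofka~\cite{CK}]\label{Main}
The friendly separations of a finite graph~$G$ are nested.
They are the separations induced by a tree-decomposition of~$G$, and this efficiently distinguishes every two distinguishable tangles in~$G$.
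\end{main}

As the definition involves no choices, the set of friendly separations is canonical.

The substance of Theorem~\ref{Main} is its first sentence.
The proof in~\cite{CK}, the simplest previously known to us, determines which of the four corners of two crossing separations lie in which entanglement.
Two lemmas reduce the problem to finding one of two configurations of such corners.
A sublemma shows that at least three corners have small order, and a distinction of three cases then produces one of the configurations.

We replace all these steps by one extremal choice.
Among the four corners take one of least order and, subject to this, of least crossing number.
Its two neighbours are opposite corners, and they contradict the counting inequality for crossing numbers.
The proof does not compare the orders of the two separations, and it does not need to know whether the two neighbours lie in entanglements.

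This choice of corner is the new ingredient; the others are known.
Minimising crossing numbers, and the counting inequality (Lemma~\ref{Counting}), go back to Dunwoody and Kr\"on~\cite{DK}; see also Kr\"on~\cite{Kroen} and, for cuts of varying order, Diekert and Wei\ss~\cite{DW}.
As noted in~\cite{CK,JKK}, R\"uhmann~\cite{Ruehmann} has a similar construction for ends.
Refining the order function by a second criterion is in the spirit of the tie-breakers of~\cite{GMX} and the injective order functions of~\cite{vBD}, although our refinement leaves some ties unbroken.
The link between tangles and entanglements (Lemma~\ref{Tangles}) is from~\cite{CK}.
We include proofs of both lemmas.
The only result we quote is the standard translation of nested sets into tree-decompositions, which \cite{CK} quotes too.

Section~\ref{sec:Entangle} contains the definitions and Section~\ref{sec:Nested} the proof of Theorem~\ref{Main}.
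Sections~\ref{sec:Infinite} and~\ref{sec:Abstract} record that the proof also gives the infinite and abstract versions from~\cite{CK}.

\section{Separations and entanglements}\label{sec:Entangle}

A \emph{separation} of a graph $G$ is a set $s=\{A,B\}$ of vertex sets, its \emph{sides}, with $G[A]\cup G[B]=G$.
Its \emph{order} is $|s|:=|A\cap B|$, and it is \emph{proper} if neither side equals~$V(G)$.
Its \emph{orientations} are $(A,B)$ and~$(B,A)$.
We write $(A,B)\le (C,D)$ if $A\se C$ and $B\supseteq D$; this is a partial order, and it is equivalent to $(D,C)\le (B,A)$.
Two separations are \emph{nested} if they have comparable orientations, and otherwise they \emph{cross}.
A set of separations is \emph{nested} if no two of its elements cross.

Crossing separations $r=\{A,B\}$ and $s=\{C,D\}$ have four \emph{corners}, one for each choice of a side of~$r$ and a side of~$s$.
They are the separations in the following table.
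\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & C & D\\ \hline
A & \{A\cap C,\,B\cup D\} & \{A\cap D,\,B\cup C\}\\
B & \{B\cap C,\,A\cup D\} & \{B\cap D,\,A\cup C\}
\end{array}
\]
The two corners in a row \emph{lie on the same side of~$r$}, the two in a column \emph{lie on the same side of~$s$}, and the two on a diagonal are \emph{opposite}.
Opposite corners $c,d$ satisfy
\begin{equation}\label{Submod}
|c|+|d|\le |r|+|s|.
\end{equation}
Indeed, a vertex contributes $2$ to each side of~\eqref{Submod} if it lies in all of $A,B,C,D$, it contributes $1$ to each side if it lies in exactly three of them, and otherwise it contributes nothing.

Following~\cite{CK}, we call a non-empty set $\eps$ of proper separations of~$G$ an \emph{entanglement} if it has the following property.
\begin{enumerate}[label=(E)]
\item\label{E} Whenever $r\in\eps$ crosses a separation $s$ of~$G$, and two corners of $r,s$ on the same side of~$r$ both have order at most~$|r|$, one of these two corners lies in~$\eps$ and has order exactly~$|r|$.
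\end{enumerate}

A \emph{tangle} in~$G$ is a set $\tau$ consisting, for some~$k$, of exactly one orientation of each separation of order less than~$k$, such that $G[A_1]\cup G[A_2]\cup G[A_3]\neq G$ for all (not necessarily distinct) $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$.
A separation \emph{distinguishes} two tangles if they contain different orientations of it, and it does so \emph{efficiently} if no separation of smaller order distinguishes them.
Two tangles are \emph{distinguishable} if some separation distinguishes them.

\begin{lem}[\cite{CK}]\label{Tangles}
If two tangles are distinguishable, then the set $\eps$ of separations that distinguish them efficiently is an entanglement.
\end{lem}

\begin{proof}
Clearly $\eps\neq\emptyset$.
Let $r=\{A,B\}\in\eps$, and name the tangles so that $(A,B)\in\tau$ and $(B,A)\in\tau'$.
Then $G[A]\neq G\neq G[B]$, so $r$ is proper.
Suppose that $\{C,D\}$ crosses~$r$ and that the two corners on one side of~$r$, say on the side~$A$, have order at most~$|r|$.
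Then both tangles orient both corners.
As $G[A]\cup G[B]=G$, the tangle $\tau$ contains $(A\cap C,B\cup D)$ and $(A\cap D,B\cup C)$ rather than their inverses.
As $G[B]\cup G[A\cap C]\cup G[A\cap D]=G$, the tangle $\tau'$ does not contain both.
So one of the two corners distinguishes $\tau$ and~$\tau'$.
Since $r$ does so efficiently, this corner has order $|r|$ and lies in~$\eps$.
\end{proof}

In a tree-decomposition of~$G$, deleting an edge of the tree leaves two subtrees.
The unions of the bags over these subtrees are the sides of the separation \emph{induced} by that edge.
The tree-decomposition \emph{efficiently distinguishes} two tangles if one of its induced separations does.

\begin{fact}[{\cite[(9.1)]{GMX}; see also \cite[\S4]{CDHS}}]\label{Tree}
For every nested set $N$ of proper separations of a finite graph, there is a tree-decomposition whose induced separations are precisely the elements of~$N$.
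\end{fact}

\section{Friendly separations do not cross}\label{sec:Nested}

Throughout this section $G$ is finite.
We begin with the counting inequality; compare \cite[\S3]{Kroen}, \cite[Lemma~2.1]{DHL} and \cite[\S3]{CK}.

\begin{lem}\label{Counting}
If $r,s\in X$ cross and $c,d$ are opposite corners of $r,s$, then $x(c)+x(d)<x(r)+x(s)$.
\end{lem}

\begin{proof}
Write $r=\{A,B\}$, $s=\{C,D\}$, $c=\{A\cap C,B\cup D\}$ and $d=\{B\cap D,A\cup C\}$.
The separation $r\in X$ crosses $s$ but neither $c$ nor~$d$.
So it suffices to show that every separation $t=\{E,F\}$ crosses at most as many of $c,d$ as of~$r,s$, and to sum over $t\in X$.

We may assume that $t$ is nested with $r$ or~$s$, and by symmetry that $(A,B)\le (E,F)$.
Then $(A\cap C,B\cup D)\le (E,F)$, so $t$ is nested with~$c$.
It remains to show that if $t$ is nested with~$s$, then it is nested with~$d$.
No orientation of~$s$ lies below $(F,E)$, because $(F,E)\le (B,A)$ and $s$ crosses~$r$.
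Hence $(C,D)\le (E,F)$ or $(D,C)\le (E,F)$.
These give $(A\cup C,B\cap D)\le (E,F)$ and $(B\cap D,A\cup C)\le (E,F)$, respectively, as required.
\end{proof}

The \emph{weight} of a separation $s$ is the pair $w(s):=(|s|,x(s))$.
Weights are compared lexicographically: first by order, then by crossing number.

\begin{thm}\label{Nested}
No two friendly separations of a finite graph cross.
\end{thm}

\begin{proof}
Suppose that friendly separations $r$ and $s$ cross, and let $b$ be a corner of $r,s$ of least weight.
Let $c$ be the other corner on the same side of~$r$ as~$b$, and let $d$ be the other corner on the same side of~$s$ as~$b$.
Then $c$ and $d$ are opposite.

We claim that $w(c)\ge w(r)$.
This is clear if $|c|>|r|$, so assume that $|c|\le |r|$; then $|b|\le |r|$ too.
Let $\eps$ be an entanglement in which $r$ has minimum crossing number.
By~\ref{E}, some $e\in\{b,c\}$ lies in~$\eps$ and has order~$|r|$.
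Thus $w(c)\ge w(e)\ge w(r)$, by the choice of~$b$ and of~$\eps$.
By symmetry, $w(d)\ge w(s)$.

In particular $|c|\ge |r|$ and $|d|\ge |s|$, and by~\eqref{Submod} both are equalities.
Hence $x(c)\ge x(r)$ and $x(d)\ge x(s)$, contrary to Lemma~\ref{Counting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The friendly separations are proper, and they are nested by Theorem~\ref{Nested}.
So by Fact~\ref{Tree} they are the separations induced by a tree-decomposition.
Every entanglement has a friendly member.
By Lemma~\ref{Tangles}, therefore, every two distinguishable tangles are efficiently distinguished by a friendly separation.
\end{proof}

\section{Friendly separations in infinite graphs}\label{sec:Infinite}

Now let $G$ be any graph, and let $\Ecal$ be any set of entanglements in~$G$.
Put $X:=\bigcup\Ecal$, and define crossing numbers with respect to this set~$X$.
A separation is \emph{$\Ecal$-friendly} if it has minimum crossing number in some $\eps\in\Ecal$ that contains it.

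\begin{thm}\label{Infinite}
If every separation in $X$ has finite order and finite crossing number, then the $\Ecal$-friendly separations are nested.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{Counting} needs only that $x(r)$ and $x(s)$ are finite.
By that lemma and~\eqref{Submod}, the corners of two crossing separations in~$X$ have finite order and finite crossing number.
So the proof of Theorem~\ref{Nested} applies word for word, with $\eps$ taken from~$\Ecal$.
\end{proof}

In \cite[\S4]{CK} the graph is connected and locally finite, and $X$ consists of tight separations of bounded order.
These assumptions are made there in order to ensure that the crossing numbers are finite, so Theorem~\ref{Infinite} covers that setting.

\section{Abstract friendly separations}\label{sec:Abstract}

Let $S$ be a finite set whose elements have two \emph{sides} each, and let \emph{crossing} be a symmetric irreflexive relation on~$S$.
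Suppose that every crossing pair $r,s$ has four \emph{corners}, which need not lie in~$S$, one for each choice of a side of~$r$ and a side of~$s$.
Suppose further that the elements of~$S$ and the corners have real \emph{orders}, and that all opposite corners $c,d$ of crossing $r,s\in S$ satisfy \eqref{Submod} and the following condition.
\begin{enumerate}[label=(F)]
\item\label{F} If $c,d\in S$, then every $t\in S$ crosses at most as many of $c,d$ as of $r,s$, and neither $r$ nor $s$ crosses $c$ or~$d$.
\end{enumerate}
The finite submodular uncrossing-settings of \cite[\S5]{CK}, which are used there to treat matroids, satisfy these assumptions.
An \emph{entanglement} is now a non-empty set $\eps\se S$ that satisfies~\ref{E} for all $s\in S$.
Crossing numbers and friendliness of elements of~$S$ are defined as in the introduction.

\begin{thm}
No two friendly elements of $S$ cross.
\end{thm}

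\begin{proof}
Give every corner outside $S$ the crossing number~$-1$, so that all corners have weights.
If friendly $r,s\in S$ cross, then the proof of Theorem~\ref{Nested} yields opposite corners $c,d$ with $x(c)\ge x(r)$ and $x(d)\ge x(s)$.
These numbers are non-negative, so $c,d\in S$.
But then summing~\ref{F} over all $t$ that lie in entanglements gives $x(c)+x(d)<x(r)+x(s)$, the term $t=r$ making the inequality strict.
This is a contradiction.
\end{proof}

\medskip\noindent\textbf{Concluding remark.}
Stripped of its context, the proof of Theorem~\ref{Nested} is an observation about real $2\times 2$ matrices.
If every row has an entry of at least~$\alpha$ and every column has an entry of at least~$\beta$, then one of the two diagonals sums to at least $\alpha+\beta$: take the diagonal that avoids a given smallest entry.

\begin{thebibliography}{99}

\bibitem{vBD}
H.~von Bergen and R.~Diestel, \emph{Tangle structure trees II: trees of tangles and tangle-tree duality}, arXiv:2603.17756 (2026).

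\bibitem{Short}
J.~Carmesin, \emph{A short proof that every finite graph has a tree-decomposition displaying its tangles}, European J. Combin. \textbf{58} (2016), 61--65.

\bibitem{CDHS}
J.~Carmesin, R.~Diestel, F.~Hundertmark and M.~Stein, \emph{Connectivity and tree structure in finite graphs}, Combinatorica \textbf{34} (2014), 11--46.

\bibitem{CK}
J.~Carmesin and J.~Kurkofka, \emph{Entanglements}, J. Combin. Theory Ser. B \textbf{164} (2024), 17--28; arXiv:2205.11488.

\bibitem{DW}
V.~Diekert and A.~Wei\ss, \emph{Context-free groups and their structure trees}, Internat. J. Algebra Comput. \textbf{23} (2013), 611--642.

\bibitem{DHL}
R.~Diestel, F.~Hundertmark and S.~Lemanczyk, \emph{Profiles of separations: in graphs, matroids and beyond}, Combinatorica \textbf{39} (2019), 37--75.

\bibitem{DK}
M.~J.~Dunwoody and B.~Kr\"on, \emph{Vertex cuts}, J. Graph Theory \textbf{80} (2015), 136--171.

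\bibitem{EKT}
C.~Elbracht, J.~L.~Kneip and M.~Teegen, \emph{Trees of tangles in abstract separation systems}, J. Combin. Theory Ser. A \textbf{180} (2021), 105425.

\bibitem{JKK}
R.~W.~Jacobs, P.~Knappe and J.~Kurkofka, \emph{Canonical graph decompositions via local separations}, arXiv:2501.16170 (2025).

\bibitem{Kroen}
B.~Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure theorem}, Groups Complex. Cryptol. \textbf{2} (2010), 213--221.

\bibitem{GMX}
N.~Robertson and P.~D.~Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B \textbf{52} (1991), 153--190.

\bibitem{Ruehmann}
T.~R\"uhmann, \emph{A study of infinite graphs of a certain symmetry and their ends}, PhD thesis, Universit\"at Hamburg, 2017.

\end{thebibliography}
\end{document}
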